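\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=14.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\F}{\mathcal F}

\title{Projected images of layered fractal imaginary cubes:\\ a short proof of Tsuiki's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tsuiki determined all directions in which the Sierpinski tetrahedron, or any other layered fractal imaginary cube, casts a shadow of positive area. We give a short, self-contained proof of the full theorem. It studies the integer translations under which the shadow overlaps itself in positive measure. Self-similarity shows that there are none on certain parallel planes, and the pigeonhole principle produces one there unless the direction is on Tsuiki's list. A single argument treats rational and irrational directions and all degrees.
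\end{abstract}

\section{Introduction}

The shadow of the Sierpinski tetrahedron is a full square in some directions and a null set in others. The same is true of every member of the following family. For integers $k\ge 2$ and $0\le l<\frac k2$, put
\[
D_{k,l}=\{(x_1,x_2,x_3)\in\{0,\dots,k-1\}^3 \mid x_1+x_2+x_3\equiv l-1 \pmod k\}.
\]
The attractor $\F(k,D_{k,l})$ of the maps $x\mapsto (x+d)/k$, $d\in D_{k,l}$, is called a \emph{layered fractal imaginary cube}. The pairs $(k,l)=(2,0)$, $(3,0)$ and $(3,1)$ give the Sierpinski tetrahedron, the T-fractal and the H-fractal. Tsuiki \cite{Tsuiki} proved that the shadow has positive area exactly in the directions of the integer vectors whose coordinate sum is coprime to $k$, except that the H-fractal has a second family of directions (Theorem~\ref{main}).

Shadows of positive area are self-affine tiles, for which we refer to Bandt \cite{Bandt} and Lagarias and Wang \cite{LW}. An and He \cite{AnHe} recently gave a structural description of the integral digit sets that generate such tiles; integral digit sets arise here only from rational directions. The case $k=2$ of the theorem goes back to Kenyon \cite{Kenyon92}. For general $k$, the only proof we know is the one in \cite{Tsuiki}, which extends Kenyon's method.

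The difficulty lies in showing that all other shadows are null. Tsuiki does this by applying a criterion of \cite{LW} to the set of radix expansions with digits in $D_{k,l}-D_{k,l}$. That requires a description of the triangular and star-shaped holes in certain slices of this set. Rational directions are then handled by comparing the holes in two slices, and irrational directions by a separate analysis of $k$-ary expansions.

We use instead the set of integer translations under which the shadow overlaps itself in positive measure. It is a variant of the familiar neighbor set of a tile (see \cite{BandtGraf,LTZ}), and its projection is \emph{bounded}. Exceptional points are therefore driven out of it by repeated multiplication by $k$, so that whole slices become empty and no holes have to be described. One application of the pigeonhole principle then deals with rational and irrational directions together. Apart from the existence and uniqueness of the attractor, only basic properties of Lebesgue measure are used.

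Several ingredients are taken from \cite{Tsuiki}: slicing parallel to the layers, the exceptional set $B$, the choice of the slices numbered $k^m(k^n-1)$, and the half-turn of the H-fractal. Our Lemmas~\ref{residues} and~\ref{slices} are counterparts of the first steps in Tsuiki's calculation of slices, and a pigeonhole argument on powers of $k$ occurs in the irrational case there. The `if' part is the standard residue argument of \cite{Bandt}, as it is in \cite{Tsuiki}. All of this is proved below. The simplification comes from Lemma~\ref{empty} and the way it is used in Section~\ref{sec:end}.

Section~\ref{sec:cubes} collects the facts we need about the digits. Section~\ref{sec:results} states the theorem and reduces it to two propositions. Section~\ref{sec:overlap} proves the first of them and introduces overlap sets, and Section~\ref{sec:proof} proves the second. Section~\ref{sec:conclusion} comments on the scope of the method.

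\section{Layered fractal imaginary cubes}\label{sec:cubes}

Fix $k$ and $l$, and write $D=D_{k,l}$ and $K=\F(k,D)$. Then $|D|=k^2$, and by \cite{Hutchinson} $K$ is the unique non-empty compact set with $kK=K+D$.

The \emph{height} of $x\in\RR^3$ is $\sigma(x)=x_1+x_2+x_3$. We write $\|x\|=\max|x_i|$ and $\|x\|_1=\sum|x_i|$, and $e_1,e_2,e_3$ for the standard basis. Congruences between vectors are meant coordinatewise. The \emph{residue} of $x\in\ZZ^3$ is the point of $I=\{0,\dots,k-1\}^3$ congruent to $x$ modulo $k$. Put
\[
\Delta=D-D,\qquad
B=\begin{cases}
k\ZZ^3 & \text{if } (k,l)\ne(3,1),\\
3\ZZ^3\cup\bigl((2,2,2)+3\ZZ^3\bigr) & \text{if } (k,l)=(3,1).
\end{cases}
\]
Clearly $\Delta=-\Delta$, and $\|\delta\|\le k-1$ for $\delta\in\Delta$.

\begin{lemma}\label{small}
If $\delta\in\ZZ^3$ satisfies $k\mid\sigma(\delta)$, $\|\delta\|\le k-1$ and $\|\delta\|_1\le 2k-2$, then $\delta\in\Delta$.
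\end{lemma}

\begin{proof}
The points $d\in I$ with $d+\delta\in I$ form a box in which the $i$-th coordinate takes $k-|\delta_i|$ values. Their heights thus run through $3k-2-\|\delta\|_1\ge k$ consecutive integers. One of them has height congruent to $l-1$, and then $d$ and $d+\delta$ both lie in $D$.
\end{proof}

\begin{lemma}\label{residues}
Let $x\in\ZZ^3$ with $k\mid\sigma(x)$.
\begin{enumerate}
\item[(1)] If $x\notin k\ZZ^3$, then $x$ is congruent modulo $k$ to two points $\delta,\delta'\in\Delta$ of height $0$ such that $\delta-\delta'=k(e_i-e_j)$ for some $i\ne j$.
\item[(2)] If $x\notin B$, then $x$ is congruent modulo $k$ to a point $\delta\in\Delta$ of height $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both parts the residue $r$ of $x$ is non-zero, so its height is $k$ or $2k$.

(1) If $\sigma(r)=2k$, no coordinate of $r$ vanishes, and the residue $(k,k,k)-r$ of $-x$ has height $k$. Since $\Delta=-\Delta$, we may therefore assume $\sigma(r)=k$. Then $r$ has two non-zero coordinates $r_i$ and $r_j$. Take $\delta=r-ke_j$ and $\delta'=r-ke_i$. We have $\|\delta\|_1=2(k-r_j)\le 2k-2$, and likewise for $\delta'$, so Lemma~\ref{small} applies to both.

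(2) If $\sigma(r)=k$, then $r\in\Delta$ by Lemma~\ref{small}. If $\sigma(r)=2k$, choose $i$ with $r_i\ge 2k/3$ and put $\delta=r-ke_i$. For $k\ge4$ we have
\[
\|\delta\|_1=3k-2r_i\le 5k/3<2k-1,
\]
and Lemma~\ref{small} applies. For $k\le3$, a residue of height $2k$ exists only when $k=3$, and it is $(2,2,2)$. As $x\notin B$, we then have $l=0$, and we take $\delta=(2,2,1)-(0,0,2)$.
\end{proof}

Call a subset of $\ZZ^3$ \emph{sparse} if no two of its points differ by a vector $e_i-e_j$ with $i\ne j$. Every subset of $B$ or of $-B$ is sparse, because each point of $B$ has its three coordinates congruent to one another modulo $k$.

\section{Main results}\label{sec:results}

A \emph{projection along} $v\in\RR^3\setminus\{0\}$ is a linear map $\varphi\colon\RR^3\to\RR^2$ with kernel $\RR v$. Two such maps differ by a linear automorphism of the plane, so whether $\varphi(K)$ is a null set depends only on the line $\RR v$.

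\begin{theorem}[Tsuiki \cite{Tsuiki}]\label{main}
Let $k\ge2$ and $0\le l<\frac k2$. The projection of $\F(k,D_{k,l})$ along $v$ has positive Lebesgue measure if and only if $v$ is parallel to an integer vector $(a,b,c)$ with $\gcd(a,b,c)=1$ whose sum $s=a+b+c$ satisfies one of the following:
\begin{enumerate}
\item[(a)] $s$ is coprime to $k$;
\item[(b)] $(k,l)=(3,1)$, $3\mid s$, and $a\equiv b\equiv -s/3\not\equiv0\pmod 3$.
\end{enumerate}
\end{theorem}

We deduce the theorem from the next two statements.

\begin{proposition}\label{suff}
If $v\in\ZZ^3$ and $\sigma(v)$ is coprime to $k$, then the projection of $K$ along $v$ has positive measure.
\end{proposition}

\begin{proposition}\label{nec}
If the projection of $K$ along $v\in\RR^3\setminus\{0\}$ has positive measure, then the line $\RR v$ contains a point $x\in B$ with $\sigma(x)\equiv k\pmod{k^2}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main} from Propositions~\ref{suff} and~\ref{nec}]
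\emph{If.} Case (a) is Proposition~\ref{suff}. In case (b), $D$ consists of $(0,0,0)$, $(1,1,1)$, $(2,2,2)$ and the six permutations of $(0,1,2)$. The half-turn $\rho(x)=\frac23\sigma(x)(1,1,1)-x$ preserves $D$, hence also $K$. So we may replace the direction $(a,b,c)$ by $w=\frac13\rho(a,b,c)$. Condition (b) gives $a\equiv b\equiv c\equiv 2s/3\pmod3$. Thus $w$ is an integer vector, its height $s/3$ is coprime to $3$, and Proposition~\ref{suff} applies.

\emph{Only if.} Write the point given by Proposition~\ref{nec} as $x=g\,(a,b,c)$ with $g\in\ZZ$ and $\gcd(a,b,c)=1$. Then $gs\equiv k\pmod{k^2}$. If $x\in k\ZZ^3$, then $k\mid g$ and $(g/k)s\equiv1\pmod k$, which gives (a). Otherwise $(k,l)=(3,1)$ and $ga\equiv gb\equiv-1\pmod3$. In particular $3\nmid g$, so $3\mid s$ and $g(s/3)\equiv1\pmod3$. This gives (b).
\end{proof}

\section{Overlap sets}\label{sec:overlap}

Let $\varphi$ be a projection along $v$, let $X=\varphi(K)$, and let $\lambda$ be planar Lebesgue measure. The set $X$ is compact and satisfies
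\begin{equation}\label{selfsim}
kX=\bigcup_{d\in D}\bigl(X+\varphi(d)\bigr).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{suff}]
Since $v$ is an integer vector, $\Gamma=\varphi(\ZZ^3)$ is a lattice in $\RR^2$. For each $x\in\ZZ^3$ there is $n\in\ZZ$ with $\sigma(x-nv)\equiv l-1\pmod k$, and the residue of $x-nv$ then lies in $D$. Hence $\Gamma=\varphi(D)+k\Gamma$, and \eqref{selfsim} gives $k(X+\Gamma)=X+\Gamma$. So the closed set $X+\Gamma$ contains a translate of $k^{-m}\Gamma$ for every $m\ge0$, and must be the whole plane. As $\Gamma$ is countable, $\lambda(X)>0$.
\end{proof}

From here to the end of Section~\ref{sec:proof}, $v$ is any non-zero real vector for which $\lambda(X)>0$.

\begin{definition}
The \emph{overlap set} and its \emph{slice} at height $h\in\ZZ$ are
\[
U=\{x\in\ZZ^3\mid \lambda(X\cap(X+\varphi(x)))>0\},\qquad U_h=\{x\in U\mid\sigma(x)=h\}.
\]
\end{definition}

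\begin{lemma}\label{overlap}
\begin{enumerate}
\item[(1)] $\varphi(U)$ is bounded.
\item[(2)] $U\cap\Delta=\{0\}$.
\item[(3)] If $x\in U$, $\delta\in\Delta$ and $x\equiv\delta\pmod k$, then $(x-\delta)/k\in U$.
\item[(4)] There is $N\ge1$ such that, for any real numbers $t_0,\dots,t_N$, there are $i<j$ and $x\in U$ with $\|x-(t_j-t_i)v\|<\frac13$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\varphi(U)\subseteq X-X$.

(2) The $k^2$ sets on the right of \eqref{selfsim} each have measure $\lambda(X)$, and their union has measure $k^2\lambda(X)$. So any two of them meet in a null set.

(3) Write $x=kp+d-d'$ with $\delta=d-d'$ and $d,d'\in D$. By \eqref{selfsim},
\[
kX\supseteq X+\varphi(d')\quad\text{and}\quad k(X+\varphi(p))\supseteq X+\varphi(kp+d)=X+\varphi(x)+\varphi(d').
\]
The two right-hand sides meet in positive measure, so $p\in U$.

(4) As in the usual proof of Steinhaus's theorem, the function $y\mapsto\lambda(X\cap(X+\varphi(y)))$ on $\RR^3$ is continuous, because translation is continuous in $L^1$. It is positive at $0$, hence on $\{\|y\|<1/M\}$ for some integer $M\ge3$. Cut $[0,1)^3$ into $N=M^3$ half-open cubes of side $1/M$. Modulo $\ZZ^3$, two points $t_iv$ and $t_jv$ with $i<j$ fall in the same cube. Thus there is $x\in\ZZ^3$ such that $y=x-(t_j-t_i)v$ has norm less than $1/M$. Since $\varphi(x)=\varphi(y)$, we get $x\in U$.
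\end{proof}

In (4), the heights of $x$ and $(t_j-t_i)v$ differ by less than $1$. They are therefore equal whenever $(t_j-t_i)\sigma(v)$ is an integer.

\section{Proof of the main theorem}\label{sec:proof}

It remains to prove Proposition~\ref{nec}.

\subsection{Slices of the overlap set}

\begin{lemma}\label{slices}
\begin{enumerate}
\item[(1)] $U_0=\{0\}$.
\item[(2)] $U_k\subseteq B$.
\item[(3)] If $U_h=\emptyset$, then $U_{k(h-1)}\subseteq -B$.
\item[(4)] If $U_h$ is sparse, then $U_{kh}\subseteq kU_h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each part combines Lemma~\ref{residues} with Lemma~\ref{overlap}(3).

(1) Suppose that $x$ is a non-zero point of $U_0$ of least norm. By Lemma~\ref{overlap}(2), $x\notin\Delta$. Since the vectors $e_i-e_j$ lie in $\Delta$ by Lemma~\ref{small}, we have $\|x\|>1$. Write $x=kp+\delta$ with $p\in\ZZ^3$ and $\delta\in\Delta$ of height $0$, taking $\delta=0$ if $x\in k\ZZ^3$. Then $p\in U_0$, and $p\ne0$ because $x\notin\Delta$. But $\|p\|\le(\|x\|+k-1)/k<\|x\|$, a contradiction.

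(2) If $x\in U_k\setminus B$, write $x=kp+\delta$ with $p\in\ZZ^3$ and $\delta\in\Delta$ of height $k$. Then $p\in U_0=\{0\}$. So $x$ is a non-zero point of $U\cap\Delta$, which is impossible.

(3) If $x\in U_{k(h-1)}$ and $-x\notin B$, then $x\equiv-\delta\pmod k$ for some $\delta\in\Delta$ of height $k$. This puts $(x+\delta)/k$ in the empty set $U_h$.

(4) Let $x\in U_{kh}$. If $x\notin k\ZZ^3$, take $\delta,\delta'$ from Lemma~\ref{residues}(1). Then $(x-\delta')/k$ and $(x-\delta)/k$ lie in $U_h$ and differ by $e_i-e_j$, contrary to sparseness. So $x\in k\ZZ^3$, and Lemma~\ref{overlap}(3) with $\delta=0$ gives $x/k\in U_h$.
\end{proof}

It follows that $\sigma(v)\ne0$. Otherwise, scale $v$ so that $\|v\|=1$ and apply Lemma~\ref{overlap}(4) with $t_i=i$. This gives a point of $U_0$ of norm greater than $\frac23$, contrary to Lemma~\ref{slices}(1). From now on we scale $v$ so that
\[
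\sigma(v)=1.
\]

\begin{lemma}\label{empty}
If $U_h$ is sparse and does not contain $hv$, then $U_{k^mh}=\emptyset$ for all sufficiently large $m$.
\end{lemma}

\begin{proof}
Subsets of $k\ZZ^3$ are sparse, so Lemma~\ref{slices}(4) can be iterated to give $U_{k^mh}\subseteq k^mU_h$ for all $m\ge0$. The map $\varphi$ restricts to an affine bijection from the plane $\sigma=h$ onto $\RR^2$, and it sends $hv$ to $0$. Hence $U_h$ is finite by Lemma~\ref{overlap}(1), and $\varphi(p)\ne0$ for every $p\in U_h$. For large $m$, all the points $k^m\varphi(p)$ with $p\in U_h$ lie outside the bounded set $\varphi(U)$.
\end{proof}

\subsection{The pigeonhole argument}\label{sec:end}

\begin{proof}[Proof of Proposition~\ref{nec}]
Suppose that the conclusion fails. The points $kv$ and $k(1-k^n)v$, $n\ge1$, have heights congruent to $k$ modulo $k^2$, so none of them belongs to $B$.

By Lemma~\ref{slices}(2), $U_k$ is sparse and does not contain $kv$. Lemma~\ref{empty} therefore gives an integer $q\ge1$ such that $U_{k^n}=\emptyset$ for all $n\ge q$.

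Now fix $n\ge q$. By Lemma~\ref{slices}(3), $U_{k(k^n-1)}\subseteq-B$. This slice is thus sparse and does not contain $k(k^n-1)v$. By Lemma~\ref{empty} again,
\begin{equation}\label{void}
U_{k^m(k^n-1)}=\emptyset
\end{equation}
for all sufficiently large $m$.

Take $N$ from Lemma~\ref{overlap}(4). Choose $m_0\ge1$ so that \eqref{void} holds for all $m\ge m_0$ and each of the finitely many values $n=q,2q,\dots,Nq$. Applied to $t_i=k^{m_0+iq}$, Lemma~\ref{overlap}(4) gives indices $0\le i<j\le N$ and a point of $U$ of height
\[
t_j-t_i=k^{m_0+iq}\bigl(k^{(j-i)q}-1\bigr).
\]
This contradicts \eqref{void}.
\end{proof}

The proof of Theorem~\ref{main} is complete.

\section{Concluding remarks}\label{sec:conclusion}

The proof of Proposition~\ref{nec} never asks whether $v$ is rational; rationality is part of its conclusion. The H-fractal needs no separate argument there either. It differs from the other layered cubes only in that Lemma~\ref{residues}(2) misses one more residue class, and this class accounts for the directions in Theorem~\ref{main}(b).

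The method depends on the two representatives supplied by Lemma~\ref{residues}(1), and these need not exist for other digit sets. For instance, the planar digit set $\{(0,0),(1,2),(2,1)\}$ in base $3$ has only one difference of height $0$ congruent to $(1,2)$ modulo $3$, namely $(1,-1)$. So the argument does not reprove Kenyon's theorem \cite{Kenyon97} on the one-dimensional Sierpinski gasket. We also leave open the questions raised in \cite{Tsuiki} about non-layered imaginary cubes and imaginary squares.

\end{document}
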